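# Uniqueness and nondegeneracy for critical Hartree equations with a Hardy potential and Stein–Weiss weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that positive finite-energy solutions of the energy-critical Hartree equation with a Hardy potential and Stein–Weiss weights are unique up to the symmetries and nondegenerate. The result holds for every Riesz kernel $|x|^{-\lambda}$, $0<\lambda<N$, and includes fractional and higher-order Laplacians. It rests on a monotonicity principle for radial Riesz and Hardy potentials that does not require total positivity.

## 1. Introduction

We study

$$(-\Delta)^s u-\frac{\gamma}{|x|^{2s}}u=\frac{\mathcal V\,u^{p-1}}{|x|^a},\qquad \mathcal V(x)=\int_{\mathbb R^N}\frac{u(y)^p}{|x-y|^\lambda|y|^a}\,dy. \tag{1}$$

Throughout we assume

$$\begin{gathered}N\ge2,\quad 0<s<\tfrac N2,\quad 0<\lambda<N,\quad 0\le a<2s,\quad p=\frac{2N-\lambda-2a}{N-2s}>1,\\ 0\le\gamma<\gamma_H,\qquad \gamma=0\ \text{ if } s>2.\end{gathered}\tag{H}$$

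Here $\gamma_H=\Theta_s(0)$ is the sharp Hardy constant [11], where $A=\frac N2-s$, $B=\frac N2+s$ and

$$\Theta_s(z)=4^s\frac{\Gamma(\frac{B+z}2)\Gamma(\frac{B-z}2)}{\Gamma(\frac{A+z}2)\Gamma(\frac{A-z}2)}=\Theta_s(0)\prod_{j\ge0}\frac{1-z^2/(A+2j)^2}{1-z^2/(B+2j)^2}.\tag{2}$$

Let $\kappa$ be the unique root of $\Theta_s(\kappa)=\gamma$ in $(0,A]$. We equip $\dot H^s(\mathbb R^N)$ with the equivalent norm $\|u\|_\gamma^2=\|(-\Delta)^{s/2}u\|_2^2-\gamma\||x|^{-s}u\|_2^2$. A *positive solution* is a nonzero nonnegative weak solution in $\dot H^s$. The linearization at $u$ is $L=(-\Delta)^s-\gamma|x|^{-2s}-\mathcal M$, where

$$\mathcal M\varphi=|x|^{-a}\Big[(p-1)\mathcal Vu^{p-2}\varphi+p\,u^{p-1}\big(|\cdot|^{-\lambda}*(|\cdot|^{-a}u^{p-1}\varphi)\big)\Big].$$

### Previous results

* For $s=1$ and $a=\gamma=0$, Li, Liu, Tang and Xu [1] proved nondegeneracy for all $0<\lambda<N$. For the biharmonic and fractional equations with $a=\gamma=0$, see [2, 3]. These problems are conformally invariant and their solutions are explicit.
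* For $s=1$, existence and symmetry results were obtained for Stein–Weiss weights in [4] and for the Hardy potential in [5]. See [6] for symmetry and asymptotics in a quasilinear setting.
* To my knowledge, the best uniqueness and nondegeneracy result without conformal invariance is due to Gu and Yang [7]. It covers $s=1$, $a=0$, $0<\gamma<\gamma_H$ and the single kernel $\lambda=N-2$. Their proof reduces (1) to an ODE system, and they note that it does not apply directly to other kernels.

### Main result

**Theorem.** *Assume (H).*

1. *Equation (1) has a radial, strictly decreasing positive solution $U$ such that $e^{At}U(e^t)$ is even, log-concave and asymptotic to $ce^{-\kappa|t|}$ as $|t|\to\infty$, with $c>0$. Every positive solution equals $\rho^AU(\rho x)$ for some $\rho>0$, up to a translation when $a=\gamma=0$.*
2. *The kernel in $\dot H^s$ of the linearization at $U$ is*
$$Z=\begin{cases}\operatorname{span}\{AU+x\cdot\nabla U\},&(a,\gamma)\ne(0,0),\\ \operatorname{span}\{AU+x\cdot\nabla U,\ \partial_1U,\dots,\partial_NU\},&a=\gamma=0.\end{cases}$$
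3. *$L$ has Morse index one. There is $c'>0$ such that $\langle L\varphi,\varphi\rangle\ge c'\|\varphi\|_\gamma^2$ whenever $\varphi$ is orthogonal to $U$ and $Z$ for $\|\cdot\|_\gamma$.*
4. *If $|\varphi|\le C|x|^{-A}(|x|^\kappa+|x|^{-\kappa})$ and $\varphi$ solves $L\varphi=0$ in the integral form (13), then $\varphi\in Z$.*

For $s=1$ and $a=\gamma=0$, part 4 gives the theorem of [1], since a bounded solution vanishing at infinity satisfies the integral form by Liouville's theorem. No novelty is claimed when $a=\gamma=0$. Compared with [7], the following cases are new:

* **all kernels** $0<\lambda<N$, over the whole range $0<\gamma<\gamma_H$;
* **Stein–Weiss weights** $a>0$, with or without the Hardy potential;
* **all orders** $0<s\le2$ with the Hardy potential, and all $s<N/2$ without it.

The cases $a\ge 2s$, and $s>2$ with $\gamma>0$, are not treated.

### Method

In the variable $t=\log|x|$, radial potentials are convolutions $f\mapsto J*f$. For potentials of order at least two the kernels we need are log-concave, so convolution preserves monotonicity of ratios $f_2/f_1$ [12]. Lu [8] used this total positivity for the Hardy–Littlewood–Sobolev system. Xia, Zhang and Zhang [9] used it, together with Markov operators and the cone of monotone functions, for the Choquard equation with a mass term (see also [10]). Both [8] and [9] require order at least two for uniqueness. Logarithmic derivatives are also the main variables in [7].

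The main new point is Lemma 2: monotone ratios are preserved at *every* order, provided $f_1$ satisfies a logarithmic gradient bound. The moving plane method, applied to $u$ and to its Kelvin transform, gives exactly this bound.

## 2. The kernels

Write $x=e^t\omega$, and give $\mathcal C=\mathbb R\times S^{N-1}$ the measure $dt\,d\omega$. For $0<\mu<N$, let $\mathbf K_\mu$ be the integral operator on $\mathcal C$ with kernel $(2\cosh(t-r)-2\omega\cdot\omega')^{-\mu/2}$. Then

$$|x|^{\mu/2}\,(|\cdot|^{-\mu}*f)=\mathbf K_\mu(|x|^{N-\mu/2}f).$$

The kernel is $O(\mathrm{dist}^{-\mu})$ near the diagonal and decays exponentially. We therefore have the following standard facts.

* $\mathbf K_\mu$ is bounded on every $L^q$, and maps $L^\infty$ to uniformly continuous functions.
* It maps $L^q\to L^r$ if $1<q\le r<\infty$ and $\frac1q-\frac1r\le1-\frac\mu N$. It maps $L^q\to L^\infty$ if $\frac1q<1-\frac\mu N$.
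* If $b$ is bounded and tends to $0$ as $|t|\to\infty$, then $\phi\mapsto\mathbf K_\mu(b\phi)$ is compact on $L^2$.

Put $\mathbf K=\mathbf K_\lambda$, and let $\mathbf G=c_{N,s}\mathbf K_{N-2s}$ correspond to $(-\Delta)^{-s}$. On functions of $t$ alone, $\mathbf G$ is convolution with an even positive kernel $J_{s,0}$. The classical formula for the Riesz potential of a power gives $\widehat J_{s,0}(\xi)=1/\Theta_s(i\xi)$.

In particular $\mathbf G$ has norm at most $1/\gamma_H$ on every $L^q$. So $\mathbf G_\gamma=\sum_{n\ge0}\gamma^n\mathbf G^{n+1}$ has the same mapping properties as $\mathbf G$. On functions of $t$ it is convolution with an even, positive, integrable kernel $J_{s,\gamma}$, and $\widehat J_{s,\gamma}(\xi)=1/(\Theta_s(i\xi)-\gamma)$.

In Lemmas 1–3, $J=J_{s,\gamma}$ for any pair $(s,\gamma)$ allowed by (H), and $A,B,\kappa$ are the numbers attached to that pair. We write $\check k(t)=k(-t)$.

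**Lemma 1.** *The function $e^{\kappa t}J(t)$ has a finite positive limit as $t\to+\infty$. Moreover:*

*(i) If $s\ge1$, then $J$ is log-concave.*

*(ii) If $s<1$, then $e^{\kappa t}J(t)$ is nonincreasing on $(0,\infty)$. Also $(\kappa+\partial_t)J=(B+\partial_t)H$, where $H$ is a finite positive measure that dominates an everywhere positive density.*

Related exponential expansions appear in [13], and the product factorization below is of the type used in [14].

*Proof.* Suppose $\gamma=0$ and $s\ge1$. The beta integral gives $J=c\,k*\check k$ with
$$k(t)=e^{-At}(1-e^{-2t})^{s-1}1_{t>0},$$
as in [8]. Convolution preserves log-concavity, so (i) holds. The limit follows from the formula for the kernel of $\mathbf K_{N-2s}$.

If $s=1$, then $\Theta_s-\gamma=\kappa^2-z^2$ and $J=ce^{-\kappa|t|}$. If $s=2$, then $\Theta_s-\gamma=(\kappa^2-z^2)(\kappa_1^2-z^2)$ with $\kappa_1>\kappa$, and $J=c\,e^{-\kappa|\cdot|}*e^{-\kappa_1|\cdot|}$. The lemma follows in both cases.

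Now let $s\in(0,1)\cup(1,2)$. Put $A_j=A+2j$, $B_j=B+2j$ and

$$\Theta^{(n)}(z)=\gamma_H\prod_{j=0}^n(1-z^2/A_j^2)\Big/\prod_{j=0}^{n-1}(1-z^2/B_j^2).$$

The equation $\Theta^{(n)}=\gamma$ has a root $\kappa_{0,n}\in(0,A]$. For $1\le j\le n$, the function $\Theta^{(n)}$ is positive between its zero $A_j$ and its pole $B_{j-1}$. So there is a root $\kappa_{j,n}$ between these points, equal to $A_j$ if $\gamma=0$. Counting degrees in $z^2$ gives

$$\frac1{\Theta^{(n)}(z)-\gamma}=\frac{R_n(z)R_n(-z)}{\gamma_H-\gamma},\qquad R_n(z)=\frac{\prod_{j=0}^{n-1}(1+z/B_j)}{\prod_{j=0}^n(1+z/\kappa_{j,n})}.\tag{3}$$

At $z=i\xi$ this is the Fourier transform of $J_n=\sum_jc_{j,n}e^{-\kappa_{j,n}|t|}$. Along a diagonal subsequence $\kappa_{j,n}\to\kappa_j$, with $\kappa_0=\kappa$. Also
$$c_{0,n}=-1/(\Theta^{(n)})'(\kappa_{0,n})\to c_0:=-1/\Theta_s'(\kappa)\in(0,\infty).$$

*Case $1<s<2$.* We have $\kappa_{1,n}<B_0<\kappa_{2,n}<\dots<B_{n-1}$. By this interlacing,
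$$(z+\kappa_{0,n})R_n(z)=d_0+\sum_{j=1}^n\frac{d_j}{z+\kappa_{j,n}},\qquad d_j>0.$$
Thus $R_n$ is the Laplace transform of

$$k_n(t)=e^{-\kappa_{0,n}t}\Big(d_0+\sum_{j=1}^nd_j\int_0^te^{-(\kappa_{j,n}-\kappa_{0,n})r}dr\Big)1_{t>0}.$$

The bracket is positive and concave, so $k_n$ and $J_n=c\,k_n*\check k_n$ are log-concave. Since $|R_n(i\xi)|^2\le(1+\xi^2/A^2)^{-1}$, we have $J_n\to J$ uniformly, which proves (i). The log-concave function $e^{\kappa_{0,n}t}J_n$ tends to $c_{0,n}>0$, so it is nondecreasing and at most $c_{0,n}$. Hence $e^{\kappa t}J$ is nondecreasing and bounded.

*Case $0<s<1$.* Now $\kappa_{0,n}<B_0<\kappa_{1,n}<\dots<\kappa_{n,n}$, so all $c_{j,n}>0$. They satisfy $\sum_j2c_{j,n}/\kappa_{j,n}=(\gamma_H-\gamma)^{-1}$. By Lévy's continuity theorem, $J_n\to J$ weakly as measures. Passing to a further subsequence, we get $J=\sum_jc_je^{-\kappa_j|t|}$ for $t\ne0$, with $c_j\ge0$. This gives the limit and the monotonicity.

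The probability measure
$$\pi_j=\tfrac{\kappa_j}{B_j}\delta_0+\big(1-\tfrac{\kappa_j}{B_j}\big)\kappa_je^{-\kappa_jt}1_{t>0}\,dt$$
has Laplace transform $(1+z/B_j)/(1+z/\kappa_j)$ and mean $O(j^{-2})$. So $\pi=\pi_0*\pi_1*\cdots$ converges, and the limit of (3) gives $J=c\,\pi*\check\pi$. Since $(\kappa+\partial_t)\pi_0=\frac\kappa B(B+\partial_t)\delta_0$, we can take
$$H=c\tfrac\kappa B\,\check\pi*\pi_1*\pi_2*\cdots.$$
As $\kappa_j\le A_j<B_j$, the factor $\check\pi_0*\pi_1$ dominates an everywhere positive density. Hence so does $H$. ∎

Write $e_\nu(t)=e^{-\nu|t|}$. Lemma 1 implies

$$J*e_\nu\le C_\nu\, e_{\min(\nu,\kappa)}\qquad(\nu>-\kappa,\ \nu\ne\kappa).\tag{4}$$

## 3. The monotonicity principle

For positive $f$ put $\ell f=-f'/f$. Call $f$ *admissible for $J$* if it is bounded and positive and $\log f$ is $B$-Lipschitz. Define

$$P_f(t,r)=\frac{J(t-r)f(r)}{(J*f)(t)},\qquad P_f\chi=\frac{J*(f\chi)}{J*f}.$$

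Each $P_f(t,\cdot)$ is a positive probability density. Since $f'\in L^\infty$, we have $J*f\in C^1$ and $\ell(J*f)=P_f(\ell f)$.

Let $\mathcal I$ be the cone of bounded, continuous, nondecreasing functions on $\mathbb R$.

**Lemma 2.** *Let $f$ be admissible.*

*(a) $|\ell(J*f)|<\kappa$ everywhere.*

*(b) $P_f\mathcal I\subset\mathcal I$. If $\chi\in\mathcal I$ is nonconstant, then $P_f\chi$ has a positive lower derivative at every point.*

*Proof.* Put $w=J*f$ and $\Pi(t,c)=P_f1_{(c,\infty)}(t)$, which is continuous in $t$. We prove (a) and show that $\Pi(\cdot,c)$ has a positive lower derivative at each $t\ne c$.

Suppose $s\ge1$. Then $g=\ell J$ is nondecreasing, with limits $\pm\kappa$. The identity $\ell w(t)=\int g(t-r)P_f(t,r)\,dr$ gives (a). Differentiating $\Pi$ gives

$$\partial_t\Pi(t,c)=\iint_{r<c<r'}\big(g(t-r)-g(t-r')\big)P_f(t,r)P_f(t,r')\,dr\,dr'>0.$$

Suppose $s<1$. The function $Bf+f'$ is nonnegative, and it is not zero a.e. because $f$ is bounded. Therefore $\kappa w+w'=H*(Bf+f')>0$. Applying this to $\check f$ gives $\kappa w-w'>0$, which proves (a). For $t<c$,

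$$\Pi(t,c)=\frac{\int_c^\infty\big[e^{\kappa(r-t)}J(r-t)\big]e^{-\kappa r}f(r)\,dr}{e^{-\kappa t}w(t)}.$$

The numerator is positive and nondecreasing in $t$, by Lemma 1(ii). The denominator has a negative derivative, by (a). For $t>c$,

$$1-\Pi(t,c)=\frac{\int_{-\infty}^c\big[e^{\kappa(t-r)}J(t-r)\big]e^{\kappa r}f(r)\,dr}{e^{\kappa t}w(t)}.$$

Here the numerator is positive and nonincreasing, and the denominator has a positive derivative. This proves the claim about $\Pi$.

In both cases $\Pi(\cdot,c)$ is increasing. Since $P_f\chi(t)=\chi(-\infty)+\int\Pi(t,c)\,d\chi(c)$ and $d\chi$ has no atoms, (b) follows from Fatou's lemma. ∎

For an interval $I$, put $\varepsilon_f(I)=\sup_{t,t'\in I}\|P_f(t,\cdot)-P_f(t',\cdot)\|_{L^1}$.

**Lemma 3.** *Let $f_1,f_2$ be admissible, with $\log(f_2/f_1)$ bounded and $d=\int_{\mathbb R}(\ell f_2-\ell f_1)_+<\infty$. Then for every interval $I$,*

$$\int_I\big(\ell(J*f_2)-\ell(J*f_1)\big)_+\le\min\big\{d,\ (e^d-1)\varepsilon_{f_1}(I),\ (e^d-1)\varepsilon_{f_2}(I)\big\}.$$

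*Proof.* Let $\chi(t)=\exp\int_{-\infty}^t(\ell f_2-\ell f_1)_+$. The function $g=f_2\chi$ satisfies $\ell g=\min(\ell f_1,\ell f_2)$, so it is admissible and $g/f_i\in\mathcal I$. Lemma 2 gives $\ell(J*g)\le\ell(J*f_i)$ for $i=1,2$. The integrand is therefore at most
$$\ell(J*f_2)-\ell(J*g)=(\log P_{f_2}\chi)'.$$
Since $1\le\chi\le e^d$, the integral over $I$ is at most $d$, and at most $(e^d-1)\varepsilon_{f_2}(I)$.

Now take $g=f_1/\chi$, for which $\ell g=\max(\ell f_1,\ell f_2)$. In the same way the integrand is at most $-(\log P_{f_1}(e^d/\chi))'$. This gives the remaining bound. ∎

We apply these lemmas to two kernels. The first is $G=J_{s,\gamma}$. The second is the kernel $K$ of $\mathbf K$ on functions of $t$, which is a multiple of $J_{(N-\lambda)/2,\,0}$. **For $K$, the numbers $(\kappa,B)$ are replaced by $(\frac\lambda2,N-\frac\lambda2)$.** The definition of $p$ gives

$$pA=N-\tfrac\lambda2-a,\qquad \tfrac\lambda2+(p-1)A=B-a.\tag{5}$$

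## 4. Existence, decay and symmetry

For $u\in\dot H^s$, the function $v=|x|^Au$ lies in $L^2\cap L^{2^*}(\mathcal C)$, where $2^*=\frac{2N}{N-2s}$. Let $q_0=\min(2p,2^*)>2$ and $r_0=q_0/p$. Then $\frac{2N}{2N-\lambda}\le r_0\le2$, so $\mathbf K:L^{r_0}\to L^{r_0'}$. Hence the right side of (1) belongs to the dual of $\dot H^s$. By (5), equation (1) is equivalent to $v=\mathbf G(\gamma v+F)$, that is, to

$$v=\mathbf G_\gamma F,\qquad F=Vv^{p-1},\qquad V=\mathbf Kv^p.\tag{6}$$

**Existence.** On radial functions, $\|u\|_\gamma^2$ is a constant multiple of
$$\|v\|^2=\frac1{2\pi}\int(\Theta_s(i\xi)-\gamma)|\hat v|^2d\xi,$$
and $\|\cdot\|$ is an equivalent norm on $H^s(\mathbb R)$. The functional $D(v)=\int(K*v_+^p)v_+^p$ is $C^1$, homogeneous of degree $2p>2$, and at most $C\|v\|_{q_0}^{2p}$. So $\frac12\|v\|^2-\frac1{2p}D(v)$ has a bounded Palais–Smale sequence $v_n$ at a positive mountain pass level, and $\|v_n\|_{q_0}\not\to0$.

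Since $N\ge2$, the exponent $q_0$ is subcritical for $H^s(\mathbb R)$. By Lions' vanishing lemma, a translated subsequence converges weakly, and in $L^{q_0}_{\rm loc}$, to some $v\ne0$. Then $K*v_{n,+}^p$ converges weakly in $L^{r_0'}$, and $v_{n,+}^{p-1}$ converges in $L^{r_0}_{\rm loc}$. Thus $v=G*\big((K*v_+^p)v_+^{p-1}\big)$, which gives a positive solution.

From now on $u$ is an arbitrary positive solution.

**Lemma 4.** *The function $v$ is continuous, and for some $\delta>0$,*

$$C^{-1}e_\kappa\le v\le Ce_\kappa,\qquad F\le Ce_{\kappa+\delta},\qquad W:=Vv^{p-2}\le Ce_\delta.\tag{7}$$

*Proof. Step 1: boundedness.* We use a Brezis–Kato argument. Let $\theta=\frac{N+2s-\lambda}{2N}$, so that $p-1\le2^*\theta$. For $m\ge1$, the set $E=\{v>m\}$ has finite measure. Put $b=v^{p-1}1_E$. Then $\|b\|_{1/\theta}\to0$ as $m\to\infty$.

By Hölder's inequality and Section 2, the operator $\mathbf R\phi=\mathbf G_\gamma(b\,\mathbf K(b\phi))$ has norm at most $C\|b\|_{1/\theta}^2$ on $L^q$, for $q$ near $2^*$. Fix $q>2^*$ close to $2^*$. Then fix $m$ so that this norm is at most $\frac12$ on both $L^{2^*}$ and $L^q$.

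From $v^p\le bv+m^p$ and $v^{p-1}\le b+m^{p-1}$ we get
$$v\le\mathbf Rv+C\,\mathbf G_\gamma(\mathbf K(bv)+b)+C_1.$$
Here $\mathbf K(bv)\in L^1\cap L^{2N/\lambda}$ and $b\in L^1\cap L^{1/\theta}$, and both upper exponents exceed $\frac{2N}{N+2s}$. Since also $\mathbf R1=\mathbf R1_E$, the function $w=(v-C_1)_+$ satisfies $w\le\mathbf Rw+g$ with $0\le g\in L^{2^*}\cap L^q$. Iterating gives $w\le\sum_n\mathbf R^ng\in L^q$.

If $v\in L^q+L^\infty$ with $q>2^*$, then (6) gives $v\in L^{1/\eta}+L^\infty$ for every $\eta\ge0$ such that

$$\eta>\max\Big\{\frac{2p-1}q-2\theta,\ \frac{p-1}q-\frac{2s}N\Big\}.$$

The first entry is smaller than $1/q$ by $2\theta-2(p-1)/q$, which is positive and increases with $q$. The second is smaller than $1/q$ by at least $\min(\frac{2s}N,\frac\lambda{2N})$. So $v\in L^\infty$ after finitely many steps. By (6), $v$ is positive and uniformly continuous. As $v\in L^2$, it tends to $0$ as $|t|\to\infty$.

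*Step 2: some exponential decay.* Put $\bar v(t)=\max_\omega v$, $\bar V=K*\bar v^p$ and $\bar F=\bar V\bar v^{p-1}$. Then $\bar v\le G*\bar F$. Fix $0<\nu<\min(\kappa,\frac\lambda{2p})$ and let $M_\epsilon=\sup\bar v/(e_\nu+\epsilon)$.

The function $Y=\max(\bar v,\bar V^{1/p})$ tends to $0$ at infinity, and $Y\le CM_\epsilon(e_\nu+\epsilon)$ by (4). For each $\eta>0$ we have $\bar F\le Y^{2p-1}\le\eta Y+C_\eta e_\nu$. Hence $M_\epsilon\le C\eta M_\epsilon+CC_\eta$, with constants independent of $\epsilon$. Taking $\eta$ small and letting $\epsilon\to0$ gives $\bar v\le Ce_\nu$.

*Step 3: the sharp rate.* Let $\Phi(\nu)=\min(p\nu,\frac\lambda2)+(p-1)\nu$. The affine function $\frac\lambda2+(p-2)\nu$ is positive at $\nu=0$, and equals $2s-a>0$ at $\nu=A$. Therefore

$$\Phi(\nu)>\nu\qquad(0<\nu\le\kappa).\tag{8}$$

By (4), $\bar v\le Ce_\nu$ implies $\bar F\le Ce_{\nu'}$ for every $0<\nu'<\Phi(\nu)$. Finitely many iterations give $\bar F\le Ce_{\kappa+\delta}$ and $\bar v\le Ce_\kappa$. Finally $v\ge G*\min_\omega F\ge C^{-1}e_\kappa$, and $W=F/v$. ∎

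On the cylinder, with $\phi=|x|^A\varphi$, the operator $\mathcal M$ becomes
$$\mathbf M\phi=(p-1)W\phi+p\,v^{p-1}\mathbf K(v^{p-1}\phi).$$
By (7), $\mathbf M$ is bounded on $L^2(\mathcal C)$, and $\mathbf{GM}$ and $\mathbf G_\gamma\mathbf M$ are compact.

**Lemma 5.** *After a translation if $a=\gamma=0$, the solution $u$ is radial and nonincreasing. Moreover $v^p$ is admissible for $K$, and $F$ is admissible for $G$.*

*Proof.* We use moving planes in integral form [15]. Let $\Sigma_\tau=\{x_1>\tau\}$, let $x^\tau$ be the reflection of $x$ in $\partial\Sigma_\tau$, and write $u_\tau(x)=u(x^\tau)$. Put $f=\gamma|x|^{-2s}u+|x|^{-a}\mathcal Vu^{p-1}$. On $\Sigma_\tau$,

$$\begin{aligned}u_\tau-u&=c_{N,s}\int_{\Sigma_\tau}k_{N-2s}(\cdot,y)\,(f_\tau-f)\,dy,\\ \mathcal V_\tau-\mathcal V&=\int_{\Sigma_\tau}k_\lambda(\cdot,y)\,\big(|y^\tau|^{-a}u_\tau^p-|y|^{-a}u^p\big)\,dy,\end{aligned}\tag{9}$$

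where $0<k_\mu(x,y)=|x-y|^{-\mu}-|x^\tau-y|^{-\mu}<|x-y|^{-\mu}$.

Let $\tau>0$, so that $|y^\tau|<|y|$ on $\Sigma_\tau$. Put $w=(u-u_\tau)_+1_{\Sigma_\tau}$ and $E_\tau=\{w>0\}$. On $\Sigma_\tau$ we have $(u^q-u_\tau^q)_+\le\max(1,q)u^{q-1}w$ for every $q>0$. With the second identity in (9), this gives $f-f_\tau\le\gamma|x|^{-2s}w+C\mathcal Mw$. Thus $\tilde w=|x|^Aw\le v$ satisfies $\tilde w\le\gamma\mathbf G\tilde w+C1_{E_\tau}\mathbf{GM}\tilde w$, and so

$$(1-\gamma/\gamma_H)\|\tilde w\|_2\le C\|1_{E_\tau}\mathbf{GM}\|\,\|\tilde w\|_2.$$

By compactness, the operator norm on the right tends to $0$ whenever $1_{E_\tau}\to0$ a.e. In particular $w=0$ for large $\tau$.

Let $\tau_0$ be the infimum of the $\tau>0$ beyond which $w$ always vanishes, and suppose $\tau_0>0$. By (9), either $f_{\tau_0}\equiv f$ and $u_{\tau_0}\equiv u$, or $u_{\tau_0}>u$ throughout $\Sigma_{\tau_0}$. In the second case $1_{E_\tau}\to0$ a.e. as $\tau\to\tau_0$, so the plane moves further, a contradiction. The first case is impossible if $(a,\gamma)\ne(0,0)$, because one of the weights is strictly decreasing. So $\tau_0=0$. The direction was arbitrary, hence $u$ is radial and nonincreasing.

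If $a=\gamma=0$, then $u$ is bounded and continuous on $\mathbb R^N$, and the argument works for all real $\tau$. As $u\to0$ at infinity, in each direction the plane stops at a plane of symmetry, with strict inequality before it stops. A maximum point of $u$ lies on all these planes. It is therefore unique, and $u$ is radial and nonincreasing about it.

So $v=v(t)$, and $e^{-At}v$ is nonincreasing. The argument used only (6) and (7), so it also applies to $\check v$, the Kelvin transform. (When $a=\gamma=0$ this transform is already radial, so its unique maximum is at the origin.) Hence $e^{At}v$ is nondecreasing, and $\log v$ is $A$-Lipschitz.

By (5), $|\ell(v^p)|\le N-\frac\lambda2$, so $v^p$ is admissible for $K$. Lemma 2(a) gives $|\ell V|<\frac\lambda2$. By (5) again, $|\ell F|\le B$. ∎

Let $P=P_F$, formed with the kernel $G$, and let $Q=P_{v^p}$, formed with $K$. Put $h=\ell v$. Then $h$ is continuous, and

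$$|h|<\kappa,\qquad h=P\big(pQh+(p-1)h\big).\tag{10}$$

Since $\kappa\le A$, the solution $u$ is strictly decreasing.

As $t\to\pm\infty$, we have $e^{\kappa|t|}G(t-r)F(r)\to c\,e^{\pm\kappa r}F(r)$ in $L^1(dr)$. Indeed, Lemma 1 and (7) give dominated convergence on $|t-r|\ge1$, and the rest contributes $O(e^{-\delta|t|})$. So $e^{\kappa|t|}v(t)$ has finite positive limits, and $P_F(t,\cdot)$ converges in $L^1$ to a multiple of $e^{\pm\kappa r}F$. Using $h=P(\ell F)$ and integrating by parts, we obtain

$$h(\pm\infty)=\pm\kappa,\qquad \int_0^\infty(\kappa-h)+\int_{-\infty}^0(\kappa+h)<\infty.\tag{11}$$

The $L^1$ convergence also gives

$$\varepsilon_F\big((-\infty,-R)\big)+\varepsilon_F\big((R,\infty)\big)\to0\quad\text{as }R\to\infty.\tag{12}$$

## 5. Uniqueness

We apply the sliding method [16] to logarithmic derivatives. Let $v,\tilde v$ be the profiles of two positive solutions. In this section a subscript $\tau$ denotes translation, as in $\tilde h_\tau=\tilde h(\cdot-\tau)$. Put
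$$\Delta(\tau)=\int_{\mathbb R}(\tilde h_\tau-h)_+\,dt.$$
By (10) and (11) we can choose $\tau_0$ with $\tilde h_{\tau_0}(0)>h(0)$. For $\tau\ge\tau_0$,

$$\Delta(\tau)\le\int_0^\infty(\kappa-h)+\int_{-\infty}^{-\tau_0}(\kappa+\tilde h)=:\Delta_0<\infty.$$

**Claim.** *There is $R>|\tau_0|$ such that, for every $\tau\ge\tau_0$, the inequality $\tilde h_\tau\le h$ on $[-R,\tau+R]$ implies $\tilde h_\tau\le h$ on $\mathbb R$.*

By (7), $\log(\tilde v_\tau/v)$ is bounded. Lemma 3 for $K$ gives $\int(\ell\tilde V_\tau-\ell V)_+\le p\Delta(\tau)$. Therefore
$$d:=\int(\ell\tilde F_\tau-\ell F)_+\le(2p-1)\Delta(\tau).$$
It follows that $e^d-1\le C\Delta(\tau)$, where $C$ depends only on $p$ and $\Delta_0$. Under the hypothesis of the Claim, only the two outer half-lines contribute to $\Delta(\tau)$. Lemma 3 for $G$ gives

$$\Delta(\tau)\le C\Big[\varepsilon_F\big((-\infty,-R)\big)+\varepsilon_{\tilde F}\big((R,\infty)\big)\Big]\Delta(\tau).$$

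By (12), the Claim holds for large $R$.

Fix such an $R$. We have $\inf_{t\ge-R}h>-\kappa$, while $\tilde h_\tau\to-\kappa$ uniformly on $t\le\tau/2$ as $\tau\to\infty$. Likewise $\sup_{t\le R}\tilde h<\kappa$, while $h\to\kappa$ uniformly on $t\ge\tau/2$. So the Claim applies for all large $\tau$. Define

$$\tau_*=\inf\{\tau:\ \tilde h_{\tau'}\le h\text{ on }\mathbb R\text{ for all }\tau'\ge\tau\}.$$

By continuity, $\tilde h_{\tau_*}\le h$ and $\tau_*>\tau_0$. Hence $\psi=\tilde v_{\tau_*}/v$ belongs to $\mathcal I$. By (6),

$$\psi=P\big(\psi^{p-1}Q(\psi^p)\big).$$

Suppose $\psi$ is nonconstant. By Lemma 2, $\psi^{p-1}Q(\psi^p)$ is a nonconstant element of $\mathcal I$, and so $\psi'>0$ everywhere. This means $\tilde h_{\tau_*}<h$ everywhere. The inequality persists on $[-R,\tau+R]$ for $\tau$ near $\tau_*$, and the Claim then contradicts the definition of $\tau_*$.

So $\psi$ is constant, and $\psi=\psi^{2p-1}$ forces $\psi=1$. Thus $\tilde v$ is a translate of $v$, which is uniqueness up to dilation.

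Taking $\tilde v=\check v$ shows that a translate of $v$ is even. Taking $\tilde v=v$ gives $\tau_*=0$, because $v$ is not periodic. Hence $h$ is nondecreasing and $v$ is log-concave. Part 1 is proved. From now on $v$ is even and $u=U$.

## 6. Nondegeneracy

The operator $\mathcal T=((-\Delta)^s-\gamma|x|^{-2s})^{-1}\mathcal M$ is self-adjoint on $(\dot H^s,\|\cdot\|_\gamma)$. It is compact, because $\|\mathcal T\varphi\|_\gamma^2=\langle\mathbf M\phi,\mathbf G_\gamma\mathbf M\phi\rangle$. The form of $L$ is that of $1-\mathcal T$, and $L\varphi=0$ reads

$$\phi=\mathbf G_\gamma\mathbf M\phi,\qquad \phi=|x|^A\varphi.\tag{13}$$

We show that the only eigenvalues of $\mathcal T$ in $[1,\infty)$ are $2p-1$, with eigenspace $\mathbb RU$, and $1$, with eigenspace $Z$. Parts 2 and 3 then follow from the spectral theorem.

### 6.1 Radial functions

Let $dm=Fv\,dt=Vv^p\,dt$. The Markov operators $P$ and $Q$ are self-adjoint contractions on $L^2(m)$. They are nonnegative because $\widehat G,\widehat K>0$. Also $P$ is compact, being unitarily equivalent to $g\mapsto W^{1/2}\,G*(W^{1/2}g)$ on $L^2(\mathbb R)$. Put

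$$S=pQ+(p-1),\qquad T=PS,\qquad (\chi,\psi)_S=\int\chi\,S\psi\,dm.$$

Then $(\cdot,\cdot)_S$ is an equivalent inner product, for which $T$ is compact, self-adjoint and nonnegative.

The substitution $\phi=v\psi$ sends radial eigenfunctions of $\mathcal T$ to eigenfunctions of $T$. We have $T1=2p-1$ and, by (10), $Th=h$. These two eigenfunctions correspond to $U$ and $-(AU+x\cdot\nabla U)$.

By Lemma 2, $T$ preserves $\mathcal I$, and maps its nonconstant elements to functions with positive lower derivative everywhere. In particular $h$ and $Sh$ are strictly increasing. They are also odd. So every nonconstant $\eta\in\mathcal I$ satisfies

$$(\eta,h)_S=\int(\eta-\eta(0))\,Sh\,dm>0.\tag{14}$$

Let $\Lambda\ge1$ be the largest eigenvalue of $T$ on $1^\perp$. Let $E$ be its eigenspace there, and $\Pi_E$ the orthogonal projection onto $E$.

*Step 1: $\Lambda=1$.* Let $[\chi]$ be the least $C$ such that $|\chi(t)-\chi(t')|\le C|h(t)-h(t')|$ for all $t,t'$. Then $[\chi]\le C$ exactly when $Ch\pm\chi\in\mathcal I$. Hence $[T\chi]\le[\chi]$.

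The sets $\{[\chi]\le C\}$ are closed in $L^2(m)$. The space $\mathcal D=\{\chi\in1^\perp:[\chi]<\infty\}$ is dense in $1^\perp$, since polynomials in $h$ are dense in $L^2(m)$. As $\dim E<\infty$, we get $\Pi_E\mathcal D=E$.

For $\chi\in\mathcal D$ we have $\Lambda^{-n}T^n\chi\to\Pi_E\chi$ and $[\Lambda^{-n}T^n\chi]\le\Lambda^{-n}[\chi]$. If $\Lambda>1$, every element of $E$ would be constant, which is impossible. So $\Lambda=1$, and $[\psi]<\infty$ for all $\psi\in E$.

*Step 2: $E=\mathbb Rh$.* Let $\psi\in E$. By Step 1 it is continuous and of bounded variation. Write its Jordan decomposition $\psi=\psi_1-\psi_2$, with $\psi_i\in\mathcal I$ and $d\psi_1\perp d\psi_2$. We also have $\psi=T\psi_1-T\psi_2$ with $T\psi_i\in\mathcal I$. By minimality of the Jordan decomposition,
$$\eta:=T\psi_1-\psi_1=T\psi_2-\psi_2\in\mathcal I.$$
Since $(\eta,h)_S=(\psi_1,Th-h)_S=0$, (14) shows that $\eta$ is constant.

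If both $\psi_i$ were nonconstant, both $\psi_i=T\psi_i-\eta$ would have a positive derivative a.e. This contradicts $d\psi_1\perp d\psi_2$. So every $\psi\in E$ is monotone. By (14), no nonzero element of $E$ is orthogonal to $h$. Hence $E=\mathbb Rh$.

### 6.2 Nonradial functions

Identify functions that are odd in $x_1$ with their restrictions to $\mathcal C_+=\{\omega_1>0\}$. On them, $\mathbf G$ and $\mathbf K$ act through strictly positive symmetric kernels, as in (9). Write $\mathbf G^o$ and $\mathbf M^o_\gamma$ for the resulting actions of $\mathbf G$ and $\gamma+\mathbf M$.

For $\tau>0$ the integrands in (9) are nonnegative. The functions $U$ and $\mathcal V$ are radial and $C^1$ away from the origin. Divide (9) by $2\tau$ and let $\tau\downarrow0$. Fatou's lemma gives, on $\Sigma_0$,

$$-\partial_1U\ge c_{N,s}\int_{\Sigma_0}k_{N-2s}\,(-\partial_1f),\qquad -\partial_1\mathcal V\ge p\int_{\Sigma_0}k_\lambda\,|y|^{-a}U^{p-1}(-\partial_1U).$$

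Expand $-\partial_1f$ by the product rule. The derivatives of the weights contribute
$$\frac{x_1}{|x|^2}\big(2s\gamma|x|^{-2s}U+a|x|^{-a}\mathcal VU^{p-1}\big),$$
which is positive unless $a=\gamma=0$. Thus $\zeta_0=-|x|^A\partial_1U=e^{-t}(A+h)v\,\omega_1>0$ satisfies

$$\zeta_0\ge\mathbf G^o\mathbf M^o_\gamma\zeta_0\quad\text{on }\mathcal C_+,\qquad\text{strictly if }(a,\gamma)\ne(0,0).\tag{15}$$

The function $\zeta_0$ need not lie in $L^2$. But $v$ is even, so $\zeta_0(-t,\omega)$ also satisfies (15). Hence so does
$$\zeta=\min\{\zeta_0(t,\omega),\zeta_0(-t,\omega)\}\le2Ae^{-|t|}v\in L^2.$$

Let $\phi\ne0$ be an odd eigenfunction with eigenvalue $\Lambda\ge1$. Then $\phi=\mathbf G(\gamma+\Lambda^{-1}\mathbf M)\phi$, so $|\phi|\le\mathbf G^o\mathbf M^o_\gamma|\phi|$ on $\mathcal C_+$. Consequently

$$\langle\mathbf M^o_\gamma\zeta,|\phi|\rangle\le\langle\mathbf M^o_\gamma\zeta,\mathbf G^o\mathbf M^o_\gamma|\phi|\rangle=\langle\mathbf G^o\mathbf M^o_\gamma\zeta,\mathbf M^o_\gamma|\phi|\rangle\le\langle\zeta,\mathbf M^o_\gamma|\phi|\rangle.$$

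The two ends are equal, so both inequalities are equalities.

If $(a,\gamma)\ne(0,0)$, this contradicts the strict inequality in (15). Since $\mathcal T$ commutes with reflections and the direction was arbitrary, every eigenfunction with $\Lambda\ge1$ is radial.

If $a=\gamma=0$, equality in the first inequality forces $\Lambda=1$ and forces $\phi$ to have one sign on $\mathcal C_+$. So the odd eigenspace has dimension at most one. By part 1, $U$ is the explicit solution $c(1+|x|^2)^{-A}$, and $\partial_1U\in\dot H^s$ spans this eigenspace. An eigenfunction with $\Lambda\ge1$ that is orthogonal to all $\partial_jU$ therefore has no odd part in any direction, and is radial.

Together with Section 6.1, this proves parts 2 and 3.

### 6.3 Proof of part 4

Decrease $\delta$ so that $\delta<\min(\kappa,(p-1)\kappa)$. Suppose $\phi$ solves (13) and $|\phi|\le Ce^{\nu|t|}$ with $0\le\nu\le\kappa$. By (8), $\nu-(p-1)\kappa<\lambda/2$. So (4) and (7) give $|\mathbf M\phi|\le Ce^{(\nu-\delta)|t|}$, and then $|\phi|\le Ce^{(\nu-\delta)|t|}$.

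Starting from $\nu=\kappa$, finitely many steps give $\phi\in L^2(\mathcal C)$. Then $\mathbf M\phi\in L^2$, and (13) with Hardy's inequality gives $\varphi\in\dot H^s$. By part 2, $\varphi\in Z$. ∎
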